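# Laws of large numbers for wide random braids via graded intersection numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the simple random walk on the braid group $B_n$ when $n$ is large. We prove that after $k\gg n\log n$ steps, its Garside length and the logarithm of the factor by which it stretches curves are both asymptotic to constant multiples of $k/n$. In particular, the Garside drift and the topological entropy per step, multiplied by $n$, converge to positive finite limits. The proof treats graded intersection numbers of arcs as partition functions in which terms may cancel. We recover superadditivity by following a large intersection number through the cancellations and steering it to a prescribed place.

## 1. Introduction

### 1.1. Background

For a fixed number of strands, the complexity of a random braid obeys a law of large numbers by the subadditive ergodic theorem. That theorem does not say how the limiting constant depends on the number of strands. Vershik, Nechaev and Bikbov [19] studied this dependence by comparing braids with random heaps, which gave bounds.

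The question also arises in the theory of fluid mixing, where the topological entropy of a braid of trajectories measures stirring [2]. Simulations of a long row of randomly exchanged strands indicate that the suitably scaled entropy approaches a constant, the *random braid entropy* [15]. This constant serves as a reference value for experiments [7]. To our knowledge, the existence of the limit has not been proved.

We prove that it exists. We also prove the corresponding statement for the drift measured by the length of the Garside normal form.

### 1.2. Random braids

Let $n\ge4$, and let $\sigma_1,\dots,\sigma_{n-1}$ be the standard generators of $B_n$. We write $w_k=s_k\cdots s_1$, where the $s_i$ are independent and uniform on $\{\sigma_1^{\pm1},\dots,\sigma_{n-1}^{\pm1}\}$.

Let $\Delta$ be the half twist of all the strands, and write $\beta\preceq\beta'$ if $\beta^{-1}\beta'$ is a positive braid. Set
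$$\inf(\beta)=\max\{p:\Delta^p\preceq\beta\},\qquad \sup(\beta)=\min\{p:\beta\preceq\Delta^p\}.$$
The *Garside length* $\ell(\beta)=\sup(\beta)-\inf(\beta)$ counts the factors in the normal form of $\beta$, apart from the power of $\Delta$. It is subadditive, so $\ell(w_k)/k$ converges almost surely to a constant $\ell_n$.

The group $B_n$ acts on isotopy classes of arcs in a disc with $n$ punctures in a row. Let $b_x$ be the segment joining punctures $x$ and $x+1$. Let $i(\cdot,\cdot)$ be the geometric intersection number, with each common endpoint counting $1/2$. We put
$$\|\beta\|=\sum_{x,y=1}^{n-1} i(b_y,\beta b_x).$$
By [11, 4], the quantities $k^{-1}\log\|w_k\|$ and $k^{-1}h_{\rm top}(w_k)$ converge almost surely to the same constant $h_n$. Here $h_{\rm top}$ is the topological entropy of a braid, which is the logarithm of the dilatation in the pseudo-Anosov case.

### 1.3. Statement of main result

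**Theorem 1.1.** *There are constants $g,h\in(0,\infty)$ such that, if $n\to\infty$ and $k/(n\log n)\to\infty$, then in probability*
$$\frac nk\sup(w_k)\to g,\qquad \frac nk\inf(w_k)\to-g,\qquad \frac nk\log\|w_k\|\to h.$$
*Consequently,*
$$\lim_{n\to\infty}n\ell_n=2g,\qquad \lim_{n\to\infty}nh_n=h.$$

**Remark 1.2.** The scale $n\log n$ cannot be lowered. Suppose that $n\ll k\ll n\log n$. For any fixed $a$, with probability tending to one there is an $x$ such that $\sigma_{x-1}^{\pm1}$ and $\sigma_{x+2}^{\pm1}$ never occur, while the letters with indices $x$ and $x+1$ spell $(\sigma_x\sigma_{x+1}^{-1})^{\lceil ak/n\rceil}$. Both $\ell(w_k)$ and $\log\|w_k\|$ are then much larger than $k/n$.

**Remark 1.3.** We do not compute $g$ or $h$. We also do not treat the drift for word length in the generators $\sigma_x$, which is a different quantity.

It is tempting to view $i(b_y,w_kb_x)$ as the partition function of a directed polymer from $x$ to $y$, and to use superadditivity. This does not work directly, because later crossings can undo earlier stretching. We will control these cancellations with a graded version of the intersection number. The grading also records the Garside length.

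### 1.4. Graded intersection numbers

Let $I\subset\mathbb Z$ be an interval with at least three elements, which we call *sites*. The case of $B_n$ is $I=\{1,\dots,n-1\}$. We also use $I=\mathbb N=\{1,2,\dots\}$ and $I=\mathbb Z$.

The *zigzag algebra* $\mathcal A$ over $\mathbb F_2$ has a basis consisting of orthogonal idempotents $e_x$ of degree $0$, arrows $(x|y)$ of degree $1$ for $|x-y|=1$, and loops $\omega_x$ of degree $2$. We have $(x|y)(y|x)=\omega_x$. All other products of two basis elements of positive degree vanish.

Put $P_x=\mathcal Ae_x$. An *object* is a bounded complex of finite sums of shifts of the $P_x$, taken up to homotopy. Let $\hom(A,B)$ be the complex of all module maps from $A$ to $B$, and let $H(A,B)$ be its cohomology. We grade these spaces by the sum of the homological and internal degrees. Thus $H(P_y,P_x)$ has one class in each of the degrees $0$ and $2$ if $x=y$, has one class in degree $1$ if $|x-y|=1$, and vanishes otherwise. Define
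$$T_xB=\operatorname{Cone}\big(P_x\otimes\hom(P_x,B)\to B\big).$$

We use the following published facts.

**(F1)** The $T_x$ are exact equivalences and satisfy the braid relations [14, 18]. Up to shifts, $T_x^{-1}B$ is the cone of a map $B\to P_x\otimes H(P_x,B)$. The object $T_xP_x$ is $P_x$ with its degree raised by $1$. The space $H^p(A,B)$ is dual to $H^{2-p}(B,A)$.

**(F2)** For $\beta\in B_n$, we have $\dim H(P_y,\beta P_x)=2\,i(b_y,\beta b_x)$ [14, Theorem 1.1 and Section 4].

**(F3)** For $\beta\in B_n$, the highest degree occurring in $\bigoplus_{x,y}H(P_y,\beta P_x)$ is $\sup(\beta)+2$. For positive braids this is proved in [1, Section 3]; see also [16]. The general case follows because $\Delta^2$ raises all degrees by $2$.

**Definition 1.4.** For $\tau\in\mathbb R$, let
$$Z_\tau(A,B)=\sum_p e^{\tau p}\dim H^p(A,B),\qquad Z_\tau(\beta)=\sum_{x,y}Z_\tau(P_y,\beta P_x).$$
The *mass* of $B$ at the site $y$ is $m_y(B)=Z_\tau(P_y,B)$.

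Theorem 1.1 will be deduced from the following result.

**Theorem 1.5.** *For each $\tau\ge0$ there is a constant $\lambda(\tau)\in[0,\infty)$ such that $\frac nk\log Z_\tau(w_k)\to\lambda(\tau)$ in probability whenever $n\to\infty$ and $k/(n\log n)\to\infty$.*

### 1.5. Proof idea

We use two properties of the masses.

**Property 1** (Cancellation is rare). Among $K$ consecutive powers of $T_x$, all but at most one satisfy
$$Z_\tau(A,T_x^jB)\ge c_K\,Z_\tau(A,P_x)\,m_x(T_x^jB).$$
So a random power of a generator joins the past to the future multiplicatively, with probability at least $1-1/K$.

**Property 2** (Mass can be steered). A crossing at a site of large mass passes comparable mass to any neighbor whose mass is much smaller, whatever the sign of the crossing. A crossing at a neighbor can destroy the large mass, but only for one of the two signs. This asymmetry lets us carry mass in a chosen direction at positive speed, losing a bounded factor at each step.

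We steer mass to a chosen site, wait for a random power of the generator there, and then use a long independent piece of the braid. Repeating this gives a lower bound. The same argument gives laws of large numbers from a single starting site, both on the line and on the half-line. Coarse graining turns these into a matching upper bound that is uniform in $n$.

### 1.6. Literature review

Random walks on $B_3$ can be analyzed exactly [17]. For any fixed number of strands, the growth of curves and of dilatations is described in [11, 4]. The limit of many strands was considered for the Artin word metric in [19], and numerically for the entropy in [15]. Normal forms of random positive braids were studied in [8].

The action in Section 1.4 is due to Khovanov and Seidel [14] and Seidel and Thomas [18]. Growth rates of quantities like $Z_\tau$ under iteration of a single functor are the categorical entropies of [5]. Property 1 is a graded version of an inequality of Keating [12], which is modeled on the classical inequality for Dehn twists [6].

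Three probabilistic devices below are also borrowed. Using a random choice to prevent cancellation is familiar from random walks on hyperbolic spaces; see for example [9]. Obtaining convergence from a one-sided estimate and a bound on the mean goes back to the theory of subadditive processes [10]. The fractional moment argument in Section 4 is standard for directed polymers [3].

### Outline

Section 2 proves the algebraic inequalities and basic moment bounds. Section 3 constructs the steering procedure and proves the lower bound. Section 4 proves the upper bound. Section 5 shows that $h>0$ and completes the proofs. Appendix A computes the powers of $T_x$.

## 2. Properties of the graded intersection numbers

We fix $\tau$ and write $Z=Z_\tau$. Constants $C$ depend only on $\tau$ unless stated otherwise, and may change from line to line. In particular, they do not depend on $I$.

The definition of $T_x$ gives a long exact sequence
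$$\cdots\to V^p\to H^p(A,B)\to H^p(A,T_xB)\to V^{p+1}\to\cdots,\qquad V=H(A,P_x)\otimes H(P_x,B).\tag{2.1}$$
By (F1), we also have
$$H^p(P_x,T_x^{\pm1}B)\cong H^{p\mp1}(P_x,B).\tag{2.2}$$

**Lemma 2.1.** *For all objects $A,B$ and all $j\ge1$,*
$$Z(A,B)+Z(A,T_x^jB)\ge e^{-2|\tau|j}\,Z(A,P_x)\,Z(P_x,B).$$

*Proof.* Let $\mathcal C=\hom(A,P_x)\otimes\hom(P_x,B)$, with differential $d$. The loop $\omega_x$ acts on both factors. The operator $\theta=\omega_x\otimes1+1\otimes\omega_x$ commutes with $d$, and $\theta^2=0$ in characteristic two. Give $\mathcal C[u]$ the differential $d+u\theta$, where $u$ has degree $-1$.

By Lemma A.1, $T_x^jB$ has a representative containing $B$ as a subcomplex, whose quotient $Q$ satisfies
$$\hom(A,Q)=\mathcal C[u]/(u^j),\quad\text{with all degrees raised by }j-2.$$
Let $E$ be the cohomology of $\mathcal C[u]$. Multiplication by $u^j$ is injective on $\mathcal C[u]$. Hence the cohomology of $\mathcal C[u]/(u^j)$ is the sum of $\operatorname{coker}(u^j|E)$ and of $\ker(u^j|E)$ with degrees lowered by $j+1$. For $j=1$ this cohomology is $V$.

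Now $\operatorname{coker}u^j$ surjects onto $\operatorname{coker}u$, and $\ker u^j$ contains $\ker u$. So $H(A,Q)$ contains a copy of $V$ in which each degree has changed by at most $j$. This gives
$$Z(A,Q)\ge e^{-|\tau|j}Z(A,P_x)Z(P_x,B).$$
The long exact sequence of the quotient gives $Z(A,Q)\le Z(A,T_x^jB)+e^{|\tau|}Z(A,B)$. The lemma follows. ∎

**Lemma 2.2.** *Let $\kappa=e^{-6|\tau|}$.*

1. *We have $m_x(T_x^{\pm1}B)=e^{\pm\tau}m_x(B)$. If $|x-y|\ge2$, then $m_y(T_x^{\pm1}B)=m_y(B)$.*
2. *If $|x-y|=1$, then $|m_y(T_x^{\pm1}B)-m_y(B)|\le\kappa^{-1}m_x(B)$.*
3. *If $|x-y|=1$, then any two of $m_y(T_x^{-1}B)$, $m_y(B)$ and $m_y(T_xB)$ have sum at least $\kappa\, m_x(B)$.*

*Proof.* The first two claims follow from (2.1) and (2.2), applied to $B$ and to $T_x^{-1}B$. The third is Lemma 2.1 with $A=P_y$ and $j\le2$, applied to the same two objects. ∎

For the upper bound we need a quantity that is exactly submultiplicative. Every object has a minimal representative, which is a direct summand of all its representatives. Let $r_y(B)=\sum e^{\tau p}$, where the sum runs over the copies of $P_y$ in the minimal representative, and $p$ is the degree of the generator of the copy.

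**Lemma 2.3.** *For all objects $B$ and braids $\beta$,*
$$m_y(B)\le C\big(r_{y-1}(B)+r_y(B)+r_{y+1}(B)\big),\tag{2.3}$$
$$r_y(T_x^{\pm1}B)\le r_y(B)+C\,\mathbf 1_{x=y}\,m_x(B),\tag{2.4}$$
$$r_y(\beta B)\le\sum_xr_x(B)\,r_y(\beta P_x).\tag{2.5}$$

*Proof.* For (2.3), bound the cohomology of $\hom(P_y,B)$ by the complex itself. A cone is built from the terms of its source and its target. Since $\hom(P_x,B)$ may be replaced by its cohomology, this gives (2.4). Finally, $B$ is an iterated cone of the shifts of the $P_x$ that occur in it. Applying the exact functor $\beta$ gives (2.5). ∎

We now pass to continuous time. Each site $x$ carries an independent Poisson clock of rate $1$ on $\mathbb R$. Each ring has an independent fair sign and applies $T_x^{\pm1}$. Let $\beta_{s,t}$ be the composition of these functors over the time interval $(s,t]$, and define
$$G_{s,t}(x,y)=m_y(\beta_{s,t}P_x),\qquad R_{s,t}(x,y)=r_y(\beta_{s,t}P_x).$$
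By (2.5),
$$R_{s,u}(x,z)\le\sum_yR_{s,t}(x,y)\,R_{t,u}(y,z)\qquad(s\le t\le u).\tag{2.6}$$

The *light cone* of $x$ starts as $[x-1,x+1]\cap I$. It grows by one site on a given side whenever the clock at that endpoint rings. By Lemma 2.2, the masses of $\beta_{0,t}P_x$ vanish outside the cone, so rings outside it act trivially. In particular, the definitions make sense for infinite $I$.

Except with probability exponentially small in $t$, the cone stays within distance less than $3t$ of $x$ up to time $t$. On that event, the evolution of $P_x$ depends only on the sites and clocks within distance $3t$ of $x$.

**Lemma 2.4.** *Let $\varphi:I\to(0,\infty)$ satisfy $\varphi(y\pm1)\le e^{b}\varphi(y)$. There is $C=C(\tau,b)$ such that, for any $B$, the processes*
$$e^{-Ct}\sum_y\varphi(y)\,m_y(\beta_{0,t}B)\qquad\text{and}\qquad e^{-Ct}\sum_y\varphi(y)\,r_y(\beta_{0,t}B)$$
*are supermartingales.*

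*Proof.* By Lemma 2.2 and (2.4), a ring at $x$ increases either sum by at most $C\varphi(x)m_x$. Sum over $x$, using (2.3) in the second case. Each sum then has drift at most $C$ times its value. ∎

## 3. Steering and superadditivity

Write $B_t=\beta_{0,t}B$, and let $c=\kappa^2/4$.

**Definition 3.1** (Tracker). Fix a starting site $x$ with $m_x(B)>0$ and a target site $z$. The *tracker* $\xi_t$ starts at $x$ and follows two rules.

- If a ring at a neighbor of $\xi$ reduces the mass at $\xi$ to less than $c$ times its previous value, the tracker jumps to that neighbor.
- Whenever $\xi\ne z$ and the next site towards $z$ has mass at least $c\,m_\xi$, the tracker immediately steps to that site. This rule is repeated as long as it applies.

Let $D_t=|\xi_t-z|$. Let $N_t$ be the number of rings up to time $t$ that occur within distance $1$ of the tracker. This counting process has intensity at most $3$.

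**Lemma 3.2.** *For every $\tau\in\mathbb R$,*
$$m_{\xi_t}(B_t)\ge c^{\,|x-z|+2N_t}\,m_x(B),\qquad D_t\le|x-z|+N_t.\tag{3.1}$$
*Moreover,*
$$\mathbb E\big[(4/3)^{D_{s+t}}\,\big|\,\mathcal F_s\big]\le e^{-t/12}(4/3)^{D_s}+12.\tag{3.2}$$
*In particular, $\mathbb E(4/3)^{D_t}\le13$ for $t\ge4|x-z|$.*

*Proof.* Write $m$ and $m'$ for the masses before and after a ring. If $\xi\ne z$, let $\xi^+$ be the next site towards $z$. Just before the ring we have $m_{\xi^+}<c\,m_\xi$. We apply Lemma 2.2 in three cases.

**Case 1: the ring is at $\xi$.** Then $\kappa m_\xi\le m'_\xi\le\kappa^{-1}m_\xi$. If $\xi\neq z$, we have
$$m'_{\xi^+}\ge(\kappa-c)m_\xi\ge c\,m'_\xi.$$
So the tracker steps towards $z$, for either sign.

**Case 2: the ring is at $\xi^+$.** Then $m'_\xi\ge(1-c/\kappa)m_\xi\ge\frac34m_\xi$, and the first rule does not apply.

**Case 3: the ring is at another neighbor $y$.** Suppose that $m'_\xi<c\,m_\xi$. Then $m_y\ge\kappa m_\xi/2$, so $m'_y\ge c\,m_\xi$. With the opposite sign, the new mass at $\xi$ would have been at least $\kappa m_y-c\,m_\xi\ge c\,m_\xi$. Thus at most one of the two signs causes a jump to $y$.

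In all cases, a ring multiplies the tracked mass by at least $c$, and so does each step towards $z$. There are at most $|x-z|+N_t$ such steps. This proves (3.1).

When $D>0$, the distance decreases at rate at least $1$ and increases by one at rate at most $1/2$. When $D=0$, it increases by one at rate at most $1$. The drift of $(4/3)^D$ is therefore at most $-\frac1{12}(4/3)^D+1$, which gives (3.2). ∎

Next we locate random powers of a generator inside the braid. Fix $K\ge2$, and call $\{z\}\times(u-1,u]$ a *cell*, for $u\in\mathbb Z$. A cell contains exactly $j$ rings, all positive, with probability $p_j=e^{-1}2^{-j}/j!$. If this happens for some $0\le j<K$, we *mark* the cell with probability $p_{K-1}/p_j$, using independent randomness revealed at time $u$. Given that a cell is marked, $j$ is uniform on $\{0,\dots,K-1\}$. A *burst* is a marked cell during which the neighboring clocks do not ring.

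**Lemma 3.3.** *Let $m_x(B)>0$ and $z\in I$. There are an integer stopping time $S\ge1$ and an $\mathcal F_S$-measurable $L\ge0$ with the following properties.*

1. *We have $m_z(B_S)\ge e^{-L}m_x(B)$ and $\|S+L\|_{L^2}\le C|x-z|+C_K$. Here $C$ does not depend on $K$.*
2. *If $A$ is a random object independent of $\mathcal F_S$, then with probability at least $1-1/K$,*
$$Z(A,B_S)\ge e^{-C_K}\,Z(A,P_z)\,m_z(B_S).\tag{3.3}$$

*Proof.* Run the tracker from $x$ with target $z$. Let $S$ be the first integer $u\ge1$ such that $D_{u-1}=0$ and $\{z\}\times(u-1,u]$ is a burst.

At time $4|x-z|$ we have $\mathbb E(4/3)^D\le13$. By (3.2), the variable $(4/3)^D$ observed at integer times has geometric drift towards a set $\{D\le D_*\}$, where $D_*$ is an absolute constant. From this set, the following event has conditional probability at least a positive constant depending on $K$. In the next unit of time there are at least $D_*$ rings at the position of the tracker and none at its neighbors, and in the unit after that there is a burst at $z$. Hence $(S-4|x-z|)^+$ has an exponential tail, with constants depending only on $K$.

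By (3.1) and Lemma 2.2, we may take $L=C(|x-z|+N_S)+|\tau|K$. Since $N$ has bounded intensity, $\|N_S\|_{L^2}\le C\|S\|_{L^2}$. This proves the first claim.

The other crossings in $(S-1,S]$ commute with $T_z$. So $B_S=T_z^jB'$, where $j$ is uniform on $\{0,\dots,K-1\}$ given $B'$ and $A$. By Lemma 2.1, at most one value of $j$ satisfies
$$Z(A,T_z^jB')<\tfrac12e^{-3|\tau|K}Z(A,P_z)\,m_z(B').$$
Since $m_z(B')\ge e^{-|\tau|K}m_z(B_S)$, the second claim follows. ∎

We call an application of Lemma 3.3 a *move* from $x$ to $z$.

From now on $\tau\ge0$. Cancellation prevents a direct comparison between the growth near the boundary and the growth in the bulk, so we keep track of both. For a constant $\Lambda$ chosen below, define
$$X_t^\infty=\max_y\log G_{0,t}(0,y)\quad\text{on }I=\mathbb Z,$$
$$X_t^z=\max_y\big(\log G_{0,t}(z,y)-\Lambda|y-z|\big)\quad\text{on }I=\mathbb N,\text{ for }z\in\mathbb N.$$
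With $t$ running through the integers, set
$$\lambda_z=\limsup_{t\to\infty}\frac{\mathbb EX_t^z}t,\qquad \lambda=\lambda(\tau)=\sup_{z\in\mathbb N\cup\{\infty\}}\lambda_z.$$

Lemma 2.4 gives $\mathbb Ee^{X_t^z}\le Ce^{Ct}$. A tracker whose target is its starting site gives $X_t^z\ge-CN_t-\Lambda D_t$, where $D_t$ has a bounded exponential moment. Hence $|\lambda_z|\le C_1$ for a constant $C_1$ that does not depend on $z$ or $\Lambda$.

We now fix $\Lambda$, independently of $K$, so large that a move over distance $D$ satisfies
$$\mathbb E\big[L+(C_1+1)S\big]\le\Lambda D+C_K.\tag{3.4}$$
The same two bounds on $X^z_t$ give $\|X_t^z\|_{L^2}\le Ct$ for $t\ge1$.

The *model* for $z\in\mathbb N$ is the interval $\mathbb N$ with base site $z$. The model for $z=\infty$ is $\mathbb Z$ with base site $0$.

**Proposition 3.4.** *Let $z\in\mathbb N\cup\{\infty\}$ and $\varepsilon>0$. There is $\rho$ such that*
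$$\mathbb P\Big(\max_y\big(\log G_{0,u}(o,y)-\Lambda|y-o|\big)\ge(\lambda_z-\varepsilon)u\Big)\to1\qquad(u\to\infty),$$
*uniformly over all intervals $I$ with base site $o$ that agree, after translation, with the model for $z$ within distance $\rho$ of the base site.*

*Proof.* We may assume $\varepsilon<1$. Put $a=\lambda_z-\varepsilon/2$. We use integer parameters $K$, $J$ and $t$, with $J=1$ if $z<\infty$, and we take $\rho=3(J+1)t$. We couple $I$ with the model by using the same clocks at their common sites.

**Construction of a cycle.** We maintain a current site, together with a lower bound for the logarithm of its mass. A cycle starts at an integer stopping time with current site $o_0=o$. For $j=1,\dots,J$, we do the following.

First, move from the current site to $o_{j-1}$, arriving at time $S$. Use the clocks in $(S,S+t]$ to form a copy $X_j$ of $X_t^z$ based at $o_{j-1}$. Let $Y_j$ be the displacement of a maximizing site, with ties broken uniformly at random. If the light cone of $o_{j-1}$ reaches distance $3t$ during this time, set $Y_j=0$ instead. Put $o_j=o_{j-1}+Y_j$. The pairs $(X_j,Y_j)$ are i.i.d., and $|Y_j|\le3t$.

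Call step $j$ *successful* if the light cone does not reach distance $3t$ and (3.3) holds at the site $o_{j-1}$ with $A=\beta_{S,S+t}^{-1}P_{o_j}$. In that case the current site becomes $o_j$. The logarithm of its mass exceeds that of $o_{j-1}$ at time $S$ by at least
$$X_j+\Lambda|Y_j|\,\mathbf 1_{z<\infty}-C_K.$$
Conditionally on the past before the move, the probability of failure is at most $\delta=1/K+Ce^{-t/C}$.

If the step fails, we use instead a tracker that was started at time $S$ with starting site and target $o_{j-1}$. Its position at time $S+t$ becomes the current site. The logarithm of the mass has then dropped by at most $CN$, and the distance to $o_j$ is at most $N+3t$, where $\|N\|_{L^2}\le Ct$.

After step $J$, the cycle ends with a move back to $o$.

**The mean gain in a cycle.** The *score* of a cycle is the sum of the lower bounds just listed, minus the losses $L$ of its moves, minus $a$ times its duration. By (3.4) and the Cauchy–Schwarz inequality, failures cost at most $Ct\sqrt\delta$ per step in expectation. This includes the additional distance in the next move.

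If $z<\infty$, the term $\Lambda|Y_1|$ pays for the return to $o$ after a success. If $z=\infty$, the $Y_j$ are symmetric, so the return costs at most $3\Lambda t\sqrt J+C_K$ in expectation. The conditional mean of the score is therefore at least
$$J\Big(\mathbb EX_t^z-at-Ct\sqrt\delta-CtJ^{-1/2}\,\mathbf 1_{z=\infty}-C_K\Big).$$
Choose $K$ large, and choose $J$ large if $z=\infty$. Then choose $t$ large along a sequence realizing $\lambda_z$. The displayed quantity is then nonnegative.

**Repeating the cycle.** With these parameters fixed, the scores and durations have conditional second moments bounded uniformly in $I$. Each duration is at least $1$. Let $\eta>0$. By the inequalities of Doob and Chebyshev, with probability tending to one the first $\lceil u\rceil$ cycles all last at most $\eta u$, and all partial sums of their scores are at least $-\eta u$.

On this event, the first cycle to end after time $(1-2\eta)u$ ends before time $u$. At that moment, the logarithm of the mass at $o$ is at least $(a-C\eta)u$. Run a tracker with target $o$ for the remaining time. By (3.1), with probability tending to one, its logarithmic loss and its final distance from $o$ are at most $C\eta u$. Taking $\eta$ small proves the proposition. ∎

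**Proposition 3.5.** *For every $z\in\mathbb N\cup\{\infty\}$, we have $X_t^z/t\to\lambda_z$ in $L^1$ along the integers.*

*Proof.* Apply Proposition 3.4 to the model itself. Together with the $L^2$ bound, it gives $\mathbb E(X_t^z/t-\lambda_z)^-\to0$. Since $\limsup\mathbb EX_t^z/t=\lambda_z$, the expectation of the positive part also tends to zero. ∎

The last lemma of this section will show that $g>0$. It also gives $\lambda\ge0$, which we need in Section 4.

**Lemma 3.6.** *We have $\lambda(\tau)\ge p\tau$, where $p=e^{-5}/48$.*

*Proof.* Work on $\mathbb Z$. Say that the site $y$ *carries* $d$ if $H^d(P_y,B)\ne0$. For $|x-y|=1$, the sequence (2.1) reads
$$H^{d-1}(P_x,B)\to H^d(P_y,B)\to H^d(P_y,T_xB)\to H^d(P_x,B)\to H^{d+1}(P_y,B).\tag{3.5}$$
Apply this to $B$ and to $T_x^{-1}B$, and use (2.2). We see that if $y$ carries $d$ before a ring at $x$, then $x$ or $y$ carries $d$ afterwards.

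We can therefore follow a pair $(y,d)$ such that $y$ carries $d$. After a ring at a neighbor $x$, we pass to $x$ if it carries $d$, and otherwise stay at $y$. A ring at $y$ changes $d$ by the sign of the ring. Under this rule $d$ is a martingale.

We improve the rule once in each unit time interval, according to the state at the start of the interval.

**Case 1: some neighbor of $y$ does not carry $d-1$.** Suppose that the only ring in $[y-2,y+2]$ is a negative ring at $y$. The rule ends with degree $d-1$. By (3.5), with the roles of the two sites exchanged, that neighbor now carries $d$.

**Case 2: both neighbors carry $d-1$.** Suppose that the only rings in $[y-2,y+2]$ are positive rings at $y+1$, $y-1$ and $y-1$, in this order. The rule ends at $(y+1,d)$. The site $y-1$ now carries $d+1$.

In each case the stated event has probability at least $p$. When it occurs we switch to the better pair, gaining one degree. Starting from $(0,0)$, the degree $d_t$ at an integer time $t$ thus satisfies $\mathbb Ed_t\ge pt$. Since $X_t^\infty\ge\tau d_t$, the lemma follows. ∎

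## 4. Coarse graining and upper bound

Proposition 3.5 concerns a single starting site. We first extend it to an interval of starting sites by steering backwards in time. We write *w.h.p.* for "with probability tending to one as $t\to\infty$". Times are rounded to integers where necessary.

**Lemma 4.1.** *Fix $a,\varepsilon>0$. There is a constant $C$, independent of $a$ and $\varepsilon$, such that w.h.p.*
$$\sum_{|x|\le at}\sum_yR_{0,t}(x,y)\le e^{(\lambda+\varepsilon)t}\qquad\text{on }\mathbb Z,\tag{4.1}$$
$$\sum_{x,y\le at}R_{0,t}(x,y)\le e^{(\lambda+Ca+\varepsilon)t}\qquad\text{on }\mathbb N.\tag{4.2}$$

*Proof.* On $\mathbb Z$, let $o=0$ and $\varphi=1$. On $\mathbb N$, let $o=1$ and $\varphi(y)=e^{-\Lambda y}$. Let $U$ be the set of sites within distance $at$ of $o$. It suffices to prove, for $\varepsilon<1$, that w.h.p.
$$\sum_{x\in U}\sum_y\varphi(y)R_{0,t}(x,y)\le e^{(\lambda+Ca+C\varepsilon)t}.\tag{4.3}$$
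Indeed, (4.2) follows on removing $\varphi$. For (4.1), cover the starting sites by finitely many translates of an interval for which $a$ is small.

Fix $s=bt$ with $0<b\le1$. Let $(x_*,y_*)$ maximize $\varphi(y)G_{0,s}(x,y)$ over $x\in U$ and $y\in I$. Put $A=\beta_{0,s}^{-1}P_{y_*}$. By the duality in (F1),
$$G_{-v,s}(x,y_*)=e^{2\tau}Z_{-\tau}\big(P_x,\beta_{-v,0}^{-1}A\big)\qquad(v\ge0).$$
The process $(\beta_{-v,0}^{-1})_{v\ge0}$ is independent of $(A,x_*)$ and has the law of $(\beta_{0,v})_{v\ge0}$. Apply Lemma 3.2 to it, with parameter $-\tau$, starting site $x_*$, target $o$ and time $v=\lceil4at\rceil$. With probability at least $1-13(3/4)^\rho-o(1)$, we obtain
$$\varphi(y_*)G_{0,s}(x_*,y_*)\le e^{Cat}\max_{|x-o|\le\rho}\max_y\varphi(y)G_{-v,s}(x,y).$$
For fixed $\rho$, Proposition 3.5 shows that the last double maximum is at most $e^{(\lambda+\varepsilon)(s+v)}$ w.h.p. We may then let $\rho\to\infty$.

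Now set
$$\Phi_s=\sum_{x\in U}\sum_y\varphi(y)G_{0,s}(x,y).$$
By the light cone bound, w.h.p. this sum has $O(t^2)$ nonzero terms. Since $\lambda\ge0$, we conclude that w.h.p. $\Phi_s\le e^{(\lambda+Ca+2\varepsilon)t}$ at each of the finitely many times $s=0,\varepsilon t,2\varepsilon t,\dots$ in $[0,t]$. Between these times we use Lemma 2.4 and the maximal inequality. This gives, w.h.p.,
$$\sup_{s\le t}\Phi_s\le e^{(\lambda+Ca+C\varepsilon)t}.$$

By (2.4), a ring at time $s$ increases the left side of (4.3) by at most $C\Phi_{s-}$. Its initial value is $O(t)$, and w.h.p. there are $O(t^2)$ rings in the relevant light cones. This proves (4.3). ∎

**Lemma 4.2.** *Let $\varepsilon,\delta>0$. There are arbitrarily large integers $M$ with the following property. Let $n\ge20M$, and let $U\subset\{1,\dots,n-1\}$ be an interval of at most $M$ sites. Then, with probability at least $1-\delta$,*
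$$\sum_{x\in U}\sum_yR_{0,M}(x,y)\le e^{(\lambda+\varepsilon)M},$$
*and the terms with $|x-y|>3M$ vanish.*

*Proof.* The last assertion is the light cone bound. If $U$ is at distance at least $3M$ from both ends, the first assertion follows from (4.1). By reflection, it remains to treat $I=\mathbb N$ and $U\subset[1,4M]$.

Write $M=Jt$, where $J$ is fixed and $t\to\infty$, and divide time into $J$ blocks of length $t$. W.h.p., in each block, no light cone of a site in $[1,7M]$ reaches distance $3t$. We call $R_{jt,(j+1)t}(x,y)$ a *bulk factor* if $3t<x\le7M$. Bulk factors then agree with those of the process on $\mathbb Z$. By (4.1), w.h.p. the sum of all bulk factors in any one block is at most $e^{(\lambda+\varepsilon/2)t}$.

Using (2.6), split off blocks from the beginning of $R_{0,M}$, one at a time. In each resulting term, stop when the remaining kernel starts at a site at most $3t$, or when no blocks remain. Next, split off blocks from the end of the remaining kernel. Stop when it ends at a site at most $6t$, or when no blocks remain.

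Every nonzero factor that has been split off is a bulk factor. In the second stage, this is because the factor ends beyond $6t$ and so starts beyond $3t$. The kernel that remains is either the identity or has the form $R_{it,jt}(x,y)$ with $i<j$ and $x,y\le6t$. By (4.2), w.h.p.
$$\sum_{x,y\le6t}R_{it,jt}(x,y)\le e^{(\lambda+\varepsilon/2)(j-i)t+Ct}\qquad\text{for all }0\le i<j\le J.$$
Summing over the stopping indices gives the bound $(J+1)^2e^{(\lambda+\varepsilon/2)M+Ct}$. We choose $J>4C/\varepsilon$, and then $t$ large. ∎

**Proposition 4.3.** *Let $I=\{1,\dots,n-1\}$ and $\varepsilon>0$. If $n\to\infty$ and $t/\log n\to\infty$, then*
$$\mathbb P\big(Z(\beta_{0,t})\le e^{(\lambda+3\varepsilon)t}\big)\to1.$$

*Proof.* Fix $q\ge\max(1,3/\varepsilon)$. We will choose $\delta$ in terms of $q$, and then take $M\ge2q$ from Lemma 4.2. Put $\alpha=q/M$. Divide $I$ into consecutive intervals $U_1,U_2,\dots$ of $M$ sites, the last possibly shorter, and define
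$$W_j(u,v)=\sum_{x\in U_u,\ y\in U_v}R_{jM,(j+1)M}(x,y).$$
The matrices $W_j$ are independent.

Lemma 2.4 with $\varphi(y)=e^{|y-x|}$ gives $\mathbb EW_j(u,v)\le e^{CM-M|u-v|}$. Since $2\alpha\le1$, Jensen's inequality yields
$$\big(\mathbb EW_j(u,v)^{2\alpha}\big)^{1/2}\le e^{Cq-q|u-v|}.$$
On the event of Lemma 4.2, at most nine entries in row $u$ are nonzero. We use the Cauchy–Schwarz inequality on the complement of that event. For $\delta$ small enough in terms of $q$, we get
$$\sum_v\mathbb EW_j(u,v)^\alpha\le9e^{q(\lambda+\varepsilon)}+3\sqrt\delta\,e^{Cq}\le10\,e^{q(\lambda+\varepsilon)}.$$

Let $j=\lfloor t/M\rfloor$. By (2.6), independence, and the inequality $(\sum a_i)^\alpha\le\sum a_i^\alpha$,
$$\mathbb E\Big(\sum_{x,y}R_{0,jM}(x,y)\Big)^\alpha\le n\big(10\,e^{q(\lambda+\varepsilon)}\big)^j.$$
Markov's inequality now gives
$$\mathbb P\Big(\sum_{x,y}R_{0,jM}(x,y)>e^{(\lambda+2\varepsilon)jM}\Big)\le n(10e^{-3})^j\le n2^{-j},$$
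which tends to zero. By Lemma 2.4, the remaining time $t-jM<M$ multiplies the sum by a factor that is bounded in probability. Finally, (2.3) gives $Z(\beta_{0,t})\le C\sum_{x,y}R_{0,t}(x,y)$. ∎

## 5. Proving Theorem 1.1

### 5.1. Law of large numbers for $Z_\tau$

*Proof of Theorem 1.5.* Choose $z$ with $\lambda_z>\lambda-\varepsilon$. For large $n$, Proposition 3.4 applies to $I=\{1,\dots,n-1\}$. We take $o=z$ if $z<\infty$, and $o=\lfloor n/2\rfloor$ otherwise. Together with Proposition 4.3, this shows that
$$t^{-1}\log Z(\beta_{0,t})\to\lambda\quad\text{in probability, as }n\to\infty\text{ and }t/\log n\to\infty.\tag{5.1}$$

Let $t=k/(n-1)$, and let $S$ be the time of the $k$th ring after time $0$. Then $\beta_{0,S}$ has the law of $w_k$, and $S/t\to1$ in probability. By Lemma 2.4, $e^{-Cs}Z(\beta_{0,s})$ is a supermartingale, with $C$ independent of $n$. Hence, with probability tending to one,
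$$e^{-3C\varepsilon t}\,Z(\beta_{0,(1+\varepsilon)t})\le Z(\beta_{0,S})\le e^{3C\varepsilon t}\,Z(\beta_{0,(1-\varepsilon)t}).$$
Apply (5.1) and let $\varepsilon\to0$. ∎

### 5.2. The constants $g$ and $h$

**Lemma 5.1.** *We have $\lambda(0)>0$.*

*Proof.* We first count braids with $\|\beta\|\le M$. Regard the boundary of the disc as one more puncture. Joining it to the corners of the complement of $\bigcup_xb_x$ extends the arcs $b_x$ to an ideal triangulation with $3(n-1)$ edges.

Consider the two systems of disjoint arcs $\{\beta b_x:x\text{ odd}\}$ and $\{\beta b_x:x\text{ even}\}$. The arcs $b_y$ cut each system into $O(M)$ simple pieces in a once-punctured polygon. In minimal position, each piece meets each edge a bounded number of times. An arc system is determined by its intersection numbers with the edges, together with the list of edges that it contains. So there are at most $(CM)^{Cn}$ possible pairs of systems.

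If $\beta$ and $\beta'$ give the same pair, then $\beta^{-1}\beta'$ preserves the chain $\bigcup_xb_x$, and so it is a power of $\Delta$. With probability tending to one, the exponent sum of $\beta_{0,t}$ is at most $2nt$ in absolute value. This leaves at most $Ct$ braids for each pair.

Next, the generator of $\beta_{0,t}$ on $\ell^2(B_n)$ is a sum of nonpositive self-adjoint operators $\mathcal L_x$, one for each site. The elements $\sigma_x$ and $\sigma_{x+1}$ generate a copy of the nonamenable group $B_3$. Kesten's theorem [13] says that a symmetric irreducible random walk on a nonamenable group has spectral radius less than one. Applied on each coset, it gives $\mathcal L_x+\mathcal L_{x+1}\le-c_0$ for an absolute constant $c_0>0$. Summing over disjoint pairs of sites, we get
$$\mathbb P(\beta_{0,t}=\beta)\le e^{-c_0\lfloor(n-1)/2\rfloor t}\qquad\text{for every }\beta.$$

It follows that
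$$\mathbb P\big(\|\beta_{0,t}\|\le e^{at}\big)\le Ct\,(Ce^{at})^{Cn}\,e^{-c_0\lfloor(n-1)/2\rfloor t}+o(1).$$
For a small absolute constant $a>0$, this tends to zero as $n,t\to\infty$. By (F2), $Z_0(\beta)=2\|\beta\|$. So (5.1) gives $\lambda(0)\ge a$. ∎

*Proof of Theorem 1.1.* By (F2), Theorem 1.5 and Lemma 5.1, the assertion about $\|w_k\|$ holds with $h=\lambda(0)\in(0,\infty)$.

For $\tau>0$, (F3) gives
$$\tau(\sup(\beta)+2)\le\log Z_\tau(\beta)\le\tau(\sup(\beta)+2)+\log Z_0(\beta).$$
By Theorem 1.5, the distance from $\frac nk\sup(w_k)$ to the interval
$$\Big[\frac{\lambda(\tau)-\lambda(0)}\tau,\ \frac{\lambda(\tau)}\tau\Big]$$
tends to zero in probability, for every $\tau>0$. These intervals therefore intersect pairwise. Their lengths tend to zero as $\tau\to\infty$, so they have a single common point
$$g=\lim_{\tau\to\infty}\frac{\lambda(\tau)}\tau,$$
and $\frac nk\sup(w_k)\to g$ in probability. Lemma 3.6 gives $g>0$. The assertion about $\inf(w_k)$ follows because $\inf(\beta)=-\sup(\beta^{-1})$ and $w_k^{-1}$ has the law of $w_k$.

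Finally, for each $n$ choose $k=k(n)\ge n^2$ so large that, with probability at least $1/2$, the quantities $\frac nk\ell(w_k)$ and $\frac nk\log\|w_k\|$ are within $1/n$ of $n\ell_n$ and $nh_n$ respectively. The convergence just proved, applied along this sequence, gives $n\ell_n\to2g$ and $nh_n\to h$. ∎

## Appendix A. Computing $T_x^j$

Write $e=e_x$ and $\omega=\omega_x$. Let $\mathcal U=\mathcal Ae\otimes e\mathcal A$, and let $\mu:\mathcal U\to\mathcal A$ be multiplication. The functor $T_x$ is tensor product with the complex of bimodules $\mathcal U\xrightarrow{\mu}\mathcal A$. Define $\theta:\mathcal U\to\mathcal U$ by
$$\theta(a\otimes b)=a\omega\otimes b+a\otimes\omega b.$$
The following description is standard, and we include the computation for completeness.

**Lemma A.1.** *For $j\ge1$, the functor $T_x^j$ is isomorphic to tensor product with*
$$\mathcal U\xrightarrow{\theta}\mathcal U\xrightarrow{\theta}\cdots\xrightarrow{\theta}\mathcal U\xrightarrow{\mu}\mathcal A.$$
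*There are $j$ copies of $\mathcal U$. The $i$th copy from the right has homological degree $-i$, and its internal degree is raised by $2(i-1)$.*

*Proof.* We use induction on $j$. Tensor the displayed complex on the left with $\mathcal U\to\mathcal A$. We have
$$\mathcal U\otimes_{\mathcal A}\mathcal U=\mathcal Ae\otimes\operatorname{span}(e,\omega)\otimes e\mathcal A.$$
The map $\mu\otimes1$ from this bimodule to $\mathcal U$ is a split surjection. Its kernel is the copy of $\mathcal U$, with internal degree raised by $2$, that is embedded by
$$\iota(a\otimes b)=a\otimes\omega\otimes b+a\omega\otimes e\otimes b.$$
Using $\omega^2=0$, one checks that $(1\otimes\theta)\iota=\iota\theta$ and $(1\otimes\mu)\iota=\theta$.

Hence these $j$ kernels, together with the final terms $\mathcal U\to\mathcal A$, form a subcomplex of the required shape with $j+1$ copies of $\mathcal U$. The inclusion splits in each homological degree, and the quotient is the cone of an isomorphism. The inclusion is therefore a homotopy equivalence. ∎

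## References

[1] C. Brav and H. Thomas. Braid groups and Kleinian singularities. *Math. Ann.* 351 (2011).

[2] M. Budišić and J.-L. Thiffeault. Finite-time braiding exponents. *Chaos* 25 (2015).

[3] F. Comets and V. Vargas. Majorizing multiplicative cascades for directed polymers in random media. *ALEA* 2 (2006).

[4] F. Dahmani and C. Horbez. Spectral theorems for random walks on mapping class groups and $\mathrm{Out}(F_N)$. *Int. Math. Res. Not.* (2018).

[5] G. Dimitrov, F. Haiden, L. Katzarkov and M. Kontsevich. Dynamical systems and categories. *Contemp. Math.* 621 (2014).

[6] A. Fathi, F. Laudenbach and V. Poénaru. *Travaux de Thurston sur les surfaces.* Astérisque 66–67 (1979).

[7] W. Feng, T. Ren, Z. Ye, J. Berx and G. Jing. Topological mixing and braiding universality in polar active matter. arXiv:2609.04062.

[8] V. Gebhardt and S. Tawn. Normal forms of random braids. *J. Algebra* 408 (2014).

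[9] S. Gouëzel. Exponential bounds for random walks on hyperbolic spaces without moment conditions. *Tunis. J. Math.* 4 (2022).

[10] J. M. Hammersley. Postulates for subadditive processes. *Ann. Probab.* 2 (1974).

[11] A. Karlsson. Two extensions of Thurston's spectral theorem for surface diffeomorphisms. *Bull. Lond. Math. Soc.* 46 (2014).

[12] A. Keating. Dehn twists and free subgroups of symplectic mapping class groups. *J. Topol.* 7 (2014).

[13] H. Kesten. Full Banach mean values on countable groups. *Math. Scand.* 7 (1959).

[14] M. Khovanov and P. Seidel. Quivers, Floer cohomology, and braid group actions. *J. Amer. Math. Soc.* 15 (2002).

[15] D. R. Lester et al. Linking dispersion and stirring in randomly braiding flows. arXiv:2412.05407.

[16] A. Licata and H. Queffelec. Braid groups of type ADE, Garside monoids, and the categorified root lattice. *Ann. Sci. Éc. Norm. Supér.* 54 (2021).

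[17] J. Mairesse and F. Mathéus. Randomly growing braid on three strands and the manta ray. *Ann. Appl. Probab.* 17 (2007).

[18] P. Seidel and R. Thomas. Braid group actions on derived categories of coherent sheaves. *Duke Math. J.* 108 (2001).

[19] A. M. Vershik, S. Nechaev and R. Bikbov. Statistical properties of locally free groups with applications to braid groups and growth of random heaps. *Comm. Math. Phys.* 212 (2000).
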